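\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm I}

\title[Quasi-Reverse Minkowski from H\"older]{The Sharp Quasi-Reverse Minkowski Inequality from H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\leq p\leq\infty$ and let $A_1,\ldots,A_m$ be complex square
matrices of the same size. Qiu recently showed that the best
dimension-free constant in the Schatten norm inequality
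\[
 \|A_1+\cdots+A_m\|_p\leq C_{p,m}\bigl\||A_1|+\cdots+|A_m|\bigr\|_p
\]
is the one conjectured by Tang and Zhang. We give a short proof of this
theorem for all $m$ and all $2\leq p\leq\infty$. It rests on two
applications of H\"older's inequality, joined by the fact that $XY$ and
$YX$ have the same eigenvalues. No interpolation, completely positive
maps or reduction to low rank is needed.
\end{abstract}

\maketitle

\section{Introduction}
The modulus of a complex matrix $A$ is $|A|=(A^*A)^{1/2}$. We are
concerned with the smallest constant $C$, independent of the size of the
matrices, for which
\[
 \|A_1+\cdots+A_m\|_p\leq C\bigl\||A_1|+\cdots+|A_m|\bigr\|_p
\]
holds in the Schatten $p$-norm. The question goes back to Lee
\cite{Lee2010} for $m=2$. Her conjectured value at $p=2$ was confirmed
in \cite{LinZhang2022}, and again in \cite{Zhang2025}. For general $m$,
Tang and Zhang \cite{TangZhang2025} settled the exponents $p=1,2,\infty$.
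For $1<p<\infty$ they obtained from rank-one examples the lower bound
\begin{equation}\label{eq:Cp}
 C_{p,m}=\frac{\sqrt{x(x+m-1)}}{(x^p+m-1)^{1/p}},
 \qquad x>1,\quad x^p=2x+m-1,
\end{equation}
and conjectured that it is the best constant. The limiting value is
$C_{\infty,m}=\sqrt m$. Zeng, Liu and Ratnavelu \cite{ZengLiu2026}
disproved the conjecture at $p=3/2$. They proved it for rank-one summands
when $p\geq2$, and for arbitrary summands when $m=2$, $p=4$. Related
inequalities are surveyed in \cite{BourinZhang2026}. The whole range
$p\geq2$ is due to Qiu \cite[Theorem~1.1]{Qiu2026}.

\begin{theorem}[Qiu]\label{thm:main}
Let $2\leq p\leq\infty$ and $m\geq1$. Any operators $A_1,\ldots,A_m$ on
a finite-dimensional Hilbert space $\mathcal H$ satisfy
\begin{equation}\label{eq:main}
 \|A_1+\cdots+A_m\|_p\leq C_{p,m}\bigl\||A_1|+\cdots+|A_m|\bigr\|_p.
\end{equation}
If $\dim\mathcal H\geq m$, then equality holds for some nonzero family.
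\end{theorem}

The proof in \cite{Qiu2026}, the only earlier one we know, has four
stages. A tensor product inequality is derived from the spectral radius
of a completely positive map. Complex interpolation turns it into a
square-function inequality. The case where $\sum_k|A_k|$ has rank at most
$m$ is solved by a scalar maximization. Finally, the general case is cut
into such pieces along the singular vectors of $\sum_kA_k$, and the pieces
are recombined by the square-function inequality.

In this paper we give a direct proof that uses none of these stages.
We write $\|\sum_kA_k\|_p$ as a weighted Hilbert--Schmidt norm
$\|\sum_kWA_k\|_2$. The idea is to estimate the square of this norm
together with its diagonal terms, that is, to estimate
\[
 \sum_k\|WA_k\|_2^2+\frac tm\Bigl\|\sum_kWA_k\Bigr\|_2^2,\qquad t>0.
\]
H\"older's inequality bounds this expression from above
(Proposition~\ref{prop:key}), and $a^2+b^2\geq2ab$ bounds it from below.
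Both bounds contain the factor $(\sum_k\|WA_k\|_2^2)^{1/2}$. After it is
cancelled, a suitable $t$ gives \eqref{eq:main}.

\begin{remark}
Several ingredients come from earlier work. The factorization
$A=|A^*|^{1/2}U|A|^{1/2}$ is standard, and in block matrix form it
underlies the general upper bounds in \cite{Lee2010,TangZhang2025}.
The operator $KK^*$ below is a block version of a Gram matrix used for
rank-one summands in \cite{ZengLiu2026}. An arithmetic--geometric mean
inequality with a free parameter appears in the proofs for $p=2$ in
\cite{Zhang2025,TangZhang2025}, and the extremal family is that of
\cite{TangZhang2025}. Our contribution is Proposition~\ref{prop:key} and
the deduction of \eqref{eq:main} from it.
\end{remark}

\section{Preliminaries}
All Hilbert spaces are complex and finite-dimensional. We write
$\mathcal B(\mathcal H)$ for the operators on $\mathcal H$ and
$\mathcal B(\mathcal H)_+$ for the positive semidefinite ones.
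For $1\leq a<\infty$ put $\|X\|_a=(\Tr|X|^a)^{1/a}$, and let
$\|X\|_\infty$ be the operator norm. We use the conventions $1/\infty=0$
and $X^0=\id$.

The only matrix inequality we quote is H\"older's
\cite[Section~IV.2]{Bhatia1997}: for $a,b,c\in[1,\infty]$,
\[
 \|XY\|_c\leq\|X\|_a\|Y\|_b\qquad\text{if }\ \frac1c=\frac1a+\frac1b,
\]
and $|\Tr XY|\leq\|X\|_a\|Y\|_b$ if $1/a+1/b=1$.

From now on $2\leq p\leq\infty$, and the exponents $q\in[1,2]$ and
$r\in[2,\infty]$ are defined by
\begin{equation}\label{eq:exponents}
 \frac1q=1-\frac1p,\qquad \frac1r=\frac12-\frac1p,
 \qquad\text{so that}\qquad \frac1q=\frac12+\frac1r.
\end{equation}

For an $m\times m$ matrix $M$ and $X\in\mathcal B(\mathcal H)$, the
operator $M\otimes X$ is the block matrix $[M_{k\ell}X]$ on
$\mathcal H^{\oplus m}$. Its singular values are the products of those of
$M$ and $X$, so $\|M\otimes X\|_a=\|M\|_a\|X\|_a$.

Let $J$ be the $m\times m$ matrix with all entries equal to $1$. Since
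$J/m$ is a rank-one projection, for $t\geq0$ the matrix $\id+\frac tmJ$
has eigenvalues $1+t,1,\ldots,1$, and
\begin{equation}\label{eq:power}
 \Bigl(\id+\frac tmJ\Bigr)^q=\id+\frac{(1+t)^q-1}{m}\,J.
\end{equation}

\section{Auxiliary results}
The first statement is classical; see
\cite[Proposition~IX.1.1]{Bhatia1997}. We include a proof for
completeness.

\begin{lemma}\label{lem:swap}
If $X,Y$ are square matrices and $XY$ is Hermitian, then
$\|XY\|_q\leq\|YX\|_q$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which $YX$ is upper triangular, and let
$\Lambda$ be its diagonal part. The Hermitian matrix $XY$ has the same
eigenvalues as $YX$, so $\|XY\|_q=\|\Lambda\|_q$. Take a diagonal matrix
$\Theta$ with $\|\Theta\|_p=1$ and $\Tr(\Theta\Lambda)=\|\Lambda\|_q$.
Then $\|\Lambda\|_q=\Tr(\Theta YX)\leq\|YX\|_q$.
\end{proof}

The next estimate is the main step.

\begin{proposition}\label{prop:key}
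Let $M$ be a positive definite $m\times m$ matrix such that the diagonal
entries of $M^q$ are all equal. Let
$A_1,\ldots,A_m\in\mathcal B(\mathcal H)$, and let
$W\in\mathcal B(\mathcal H)_+$ with $\|W\|_r=1$. Put
\[
 S=\sum_{k=1}^m|A_k|,\qquad
 \nu=\Bigl(\frac1m\sum_{k=1}^m\|WA_k\|_2^2\Bigr)^{1/2}.
\]
Then
\begin{equation}\label{eq:key}
 \sum_{k,\ell=1}^mM_{k\ell}\Tr(A_k^*W^2A_\ell)
 \leq\nu\,\|M\|_q\|S\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Write $A_k=U_k|A_k|=|A_k^*|^{1/2}U_k|A_k|^{1/2}$ with $U_k$ unitary,
and set
\[
 D=\begin{pmatrix}|A_1^*|^{1/2}&&\\&\ddots&\\&&|A_m^*|^{1/2}\end{pmatrix},
 \qquad
 K=\begin{pmatrix}U_1|A_1|^{1/2}\\ \vdots\\U_m|A_m|^{1/2}\end{pmatrix}.
\]
Then $DK$ is the column with entries $A_1,\ldots,A_m$. Also $K^*K=S$, so
$\|KK^*\|_p=\|S\|_p$. Let
\[
 P=M^{q/2}\otimes W,\qquad Q=M^{q/r}\otimes W.
\]
By \eqref{eq:exponents} we have $q/2+q/r=1$, and hence $QP=M\otimes W^2$.
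Thus $DQPD$ is positive semidefinite, and the left side of \eqref{eq:key}
equals $\Tr(K^*DQPDK)$. We apply H\"older's inequality, then
Lemma~\ref{lem:swap} with $X=DQ$ and $Y=PD$, and then H\"older's
inequality again:
\begin{equation}\label{eq:chain}
\begin{aligned}
 \Tr(K^*DQPDK)
 &\leq\|KK^*\|_p\,\|DQPD\|_q\\
 &\leq\|S\|_p\,\|PD^2Q\|_q\\
 &\leq\|S\|_p\,\|PD^2\|_2\,\|Q\|_r.
\end{aligned}
\end{equation}

The last two norms can be computed exactly. First,
\[
 \|Q\|_r=\|M^{q/r}\|_r\|W\|_r=\|M\|_q^{q/r}.
\]
Second, $D^4$ is block diagonal with blocks $A_kA_k^*$, and each diagonal
entry of $M^q$ equals $\|M\|_q^q/m$. Therefore
\[
 \|PD^2\|_2^2=\Tr(P^2D^4)
 =\sum_{k=1}^m(M^q)_{kk}\Tr(W^2A_kA_k^*)
 =\nu^2\|M\|_q^q.
\]
So $\|PD^2\|_2\|Q\|_r=\nu\|M\|_q^{q/2+q/r}=\nu\|M\|_q$, and
\eqref{eq:chain} gives \eqref{eq:key}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
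Put $Z=\sum_kA_k$; we may assume that $Z\neq0$. If $p<\infty$, let
$W=(|Z^*|/\|Z\|_p)^{p/r}$, where $p/r=p/2-1$. If $p=\infty$, let $W$ be
the rank-one projection onto an eigenvector of $ZZ^*$ for its largest
eigenvalue. In both cases
\[
 \|W\|_r=1,\qquad \|WZ\|_2^2=\Tr(W^2|Z^*|^2)=\|Z\|_p^2.
\]

Fix $t>0$. By \eqref{eq:power}, Proposition~\ref{prop:key} applies to
$M=\id+\frac tmJ$. For this matrix the left side of \eqref{eq:key} is
$m\nu^2+\frac tm\|WZ\|_2^2$. Hence
\[
 2\sqrt t\,\nu\,\|Z\|_p
 \leq m\nu^2+\frac tm\|Z\|_p^2
 \leq\nu\,\|M\|_q\|S\|_p.
\]
Since $WZ\neq0$, we have $\nu>0$. Cancelling $\nu$, we obtain
\begin{equation}\label{eq:all-t}
 \|Z\|_p\leq\frac{\bigl((1+t)^q+m-1\bigr)^{1/q}}{2\sqrt t}\,\|S\|_p
 \qquad\text{for every }t>0.
\end{equation}
If $p=\infty$, then $q=1$, and $t=m$ gives the constant $\sqrt m$.
If $p<\infty$, take $t=(x+m-1)/x$ with $x$ as in \eqref{eq:Cp}. The
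equation $x^p=2x+m-1$ gives
\[
 1+t=x^{p-1},\qquad (1+t)^q+m-1=x^p+m-1=2tx.
\]
As $1/q=1-1/p$, the constant in \eqref{eq:all-t} is then
\[
 \frac{2tx}{2\sqrt t\,(x^p+m-1)^{1/p}}
 =\frac{\sqrt{x(x+m-1)}}{(x^p+m-1)^{1/p}}=C_{p,m},
\]
and \eqref{eq:main} follows.

For sharpness we use the example of Tang and Zhang
\cite{TangZhang2025}. Since we can pad with zeros, it suffices to take
$\mathcal H=\mathbb C^m$. Keep $x$ as above if $p<\infty$, and put $x=1$
if $p=\infty$. Let $G=\id+\frac{x-1}mJ$, let $v_1,\ldots,v_m$ be the
columns of $G^{1/2}$, and let $v=\sum_kv_k$. Then
\[
 \|v_k\|^2=G_{kk}=\frac{x+m-1}m,\qquad
 \|v\|^2=\sum_{k,\ell}G_{k\ell}=mx.
\]
Set $A_k=v_1v_k^*$. Since $\|v_1\|=\|v_k\|$, we have $|A_k|=v_kv_k^*$.
Thus $\sum_k|A_k|=G$, which has eigenvalues $x,1,\ldots,1$, and
\[
 \Bigl\|\sum_{k=1}^mA_k\Bigr\|_p=\|v_1\|\,\|v\|
 =\sqrt{x(x+m-1)}=C_{p,m}\|G\|_p.\qedhere
\]
\end{proof}

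The form of the theorem for positive operators follows by duality, as in
\cite{Qiu2026}.

\begin{corollary}[Qiu]\label{cor:positive}
For $2\leq p\leq\infty$ and
$R,X_1,\ldots,X_m\in\mathcal B(\mathcal H)_+$,
\[
 \sum_{k=1}^m\|RX_k\|_1\leq C_{p,m}\|R\|_q\Bigl\|\sum_{k=1}^mX_k\Bigr\|_p.
\]
The constant is attained whenever $\dim\mathcal H\geq m$.
\end{corollary}

\begin{proof}
Choose unitaries $V_k$ with $V_kX_kR=|X_kR|$. The left side equals
$\Tr(\sum_kV_kX_kR)$, which is at most $\|R\|_q\|\sum_kV_kX_k\|_p$.
Since $|V_kX_k|=X_k$, Theorem~\ref{thm:main} gives the inequality.
For equality, take $X_k=v_kv_k^*$ as above and let $R$ be the orthogonal
projection onto $\mathbb Cv$. Then $\|R\|_q=1$ and
\[
 \sum_k\|RX_k\|_1=\|v_1\|\sum_k\|Rv_k\|\geq\|v_1\|\,\|v\|
 =C_{p,m}\|G\|_p.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis $p\geq2$ is used only to ensure that $1/r\geq0$ in
\eqref{eq:exponents}. It cannot be dropped: by
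\cite[Section~5]{Qiu2026}, inequality \eqref{eq:main} fails for $m=2$ and
every $1<p<2$. Our argument does not address the best constant in that
range.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bhatia1997}
R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169,
Springer, New York, 1997.

\bibitem{BourinZhang2026}
J.-C.~Bourin and T.~Zhang, \emph{Matrix triangle inequalities: past,
present, and future}, arXiv:2610.30538 (2026).

\bibitem{Lee2010}
E.-Y.~Lee, \emph{Rotfel'd type inequalities for norms}, Linear Algebra
Appl. \textbf{433} (2010), 580--584.

\bibitem{LinZhang2022}
J.~Lin and Y.~Zhang, \emph{A proof of Lee's conjecture on the sum of
absolute values of matrices}, J. Math. Anal. Appl. \textbf{516} (2022),
126542.

\bibitem{Qiu2026}
H.~Qiu, \emph{Sharp quasi-reverse Minkowski inequality for Schatten
norms}, arXiv:2608.17565 (2026).

\bibitem{TangZhang2025}
Q.~Tang and S.~Zhang, \emph{Generalizing Lee's conjecture on the sum of
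absolute values of matrices}, arXiv:2510.16846 (2025).

\bibitem{ZengLiu2026}
Z.~Zeng, H.~Liu and K.~Ratnavelu, \emph{A counterexample to the
Tang--Zhang Schatten norm conjecture and sharp positive results},
arXiv:2608.15558 (2026).

\bibitem{Zhang2025}
T.~Zhang, \emph{A new proof of Lee's conjecture on the Frobenius norm via
the matrix Cauchy--Schwarz inequality}, Linear Algebra Appl. \textbf{725}
(2025), 355--358.

\end{thebibliography}

\end{document}
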